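\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fr}{\mathfrak{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Classification of $(q,q')$-biprojective APN functions over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"olo\u{g}lu determined the $(q,q')$-biprojective almost perfect nonlinear (APN) functions on $\FF_{2^l}\times\FF_{2^l}$ when $q=q'$. We determine them for all $q$ and $q'$, provided that $l$ exceeds an absolute constant. Up to EA-equivalence they are exactly the members of the seven known infinite families. No condition is imposed on the exponents or on the factorization of $l$.
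\end{abstract}
\maketitle

\section{Introduction}

A function $F$ on a binary vector space is \emph{almost perfect nonlinear} (APN) if $F(x)+F(x+a)=b$ has at most two solutions whenever $a\neq0$. Many known constructions in even dimension have the following shape. Let $\LL=\FF_{2^l}$, and let $\sigma:x\mapsto x^q$ and $\tau:x\mapsto x^{q'}$ be automorphisms of $\LL$, where $q=2^k$ and $q'=2^{k'}$. A \emph{$\sigma$-form} is a polynomial
\[
(a,b,c,d)_\sigma=ax^{\sigma+1}+bx^\sigma y+cxy^\sigma+dy^{\sigma+1}.
\]
A function $F=(f,g)$ on $\LL^2$ is \emph{$(q,q')$-biprojective} \cite{G1} if $f$ is a $\sigma$-form and $g$ is a $\tau$-form.

G\"olo\u{g}lu \cite{G2}, extending \cite{CL}, settled the case $\sigma=\tau\neq1$. For $l>3$, every such APN function is equivalent to a Gold map under $\mathrm{GL}(2,\LL)\times\mathrm{GL}(2,\LL)$. The other six known families have $\sigma\ne\tau$. We prove that over large fields there are no more. Below, $[u,v]$ is the determinant of $u,v\in\LL^2$, and a \emph{zero} of a form is a nonzero vector on which it vanishes.

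\begin{theorem}\label{main}
There is an absolute constant $l_0$ such that the following holds for $l\ge l_0$ and all $q,q'$. A $(q,q')$-biprojective function on $\LL^2$ is APN if and only if it is EA-equivalent to one of the following, where $\rho$ is a generator of $\Gal(\LL/\FF_2)$:
\begin{enumerate}
\item a Gold map $X^{2^i+1}$ on $\FF_{2^{2l}}$, with $\gcd(i,2l)=1$;
\item $(xy,g)$, where $g$ is a $\rho$-form without zeros;
\item $(xy^{4^j},(1,0,0,d)_\rho)$, where $l$ is even and $d$ is not a cube;
\item $(xy^{\rho^2},(1,0,c,d)_\rho)$, where the second form has no zeros;
\item $([u,Tu],[u,T^2u])$, where $T$ is $\rho$-semilinear and has no invariant line;
\item $([u,Tu],[u,T^3u])$, where $T$ is as in \textup{(5)} and $l$ is odd;
\item $(x^{\rho+1}+dy^{\rho+1},\,xy^{\rho\theta}+dx^{\rho\theta}y)$, where $l\equiv2\pmod4$, $\theta$ is the automorphism of order $2$, $d$ is not a cube and $d^{\theta+1}\ne1$.
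\end{enumerate}
\end{theorem}

Some comments on the statement are in order.
\begin{itemize}
\item All these functions are known to be APN, so the new assertion is that the list is complete. Families (1)--(4) are due to Gold \cite{Gold}, Carlet \cite{Car}, Zhou and Pott \cite{ZP} and Taniguchi \cite{Tan}. Family (7) is due to G\"olo\u{g}lu and K\"olsch \cite{GK}.
\item In (5) and (6) one may take $T$ with matrix $\left(\begin{smallmatrix}0&a\\1&1\end{smallmatrix}\right)$, since all $\rho$-forms without zeros are equivalent \cite{GK}. This gives the families $\mathcal F_1,\mathcal F_2$ of \cite{G1}, as extended to $3\mid l$ in \cite{CLV} and \cite[Theorem A]{Cal}; see also \cite{Kol,Zheng}.
\item Some bound on $l$ is necessary, as the function $\kappa$ of \cite{BDMW} shows for $l=3$. We have not computed $l_0$, and we do not classify the functions with $l<l_0$.
\item The theorem of \cite{G2} is used in the proof, for $\LL$ and for its subfield of index two.
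\end{itemize}

The works \cite{GK,Kol,Cal} decide equivalence among the known families, whereas we must exclude all other pairs of forms. As in the study of exceptional APN functions begun in \cite{JMW}, we find rational points on the variety given by the derivative equations. The Weil bound does not apply directly, because $q$ and $q'$ may be as large as $2^{l/2}$. We therefore use a variety of higher dimension with a root of Frobenius, like those attached to the Suzuki and Ree groups in \cite[\S11]{DL}. For other point counts on finite difference fields, see \cite{HHYZ}. The determinantal notation appears in \cite{SQL,Cal}, and the word \emph{stress} is borrowed from rigidity theory.

Section \ref{s2} treats several special cases. Section \ref{s3} turns the APN property into a statement on Galois orbits. Section \ref{s4} gives local tools for producing orbits, and Section \ref{s5} contains the classification.

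\section{Preliminaries}\label{s2}

Write $f(u)=[u,Tu]$ and $g(u)=[u,Su]$, where $T$ is $\sigma$-semilinear and $S$ is $\tau$-semilinear. An invertible map is always scaled to have determinant $1$. Define $T^\dagger$ by $[T^\dagger u,v]^\sigma=[u,Tv]$, so that $T^\dagger=T^{-1}$ if $T$ is invertible. Replacing $f$ by $f^{\sigma^{-1}}$ replaces $T$ by $T^\dagger$. When both maps are invertible, put $R=T^{-1}S$ and $R'=ST^{-1}$.

The function $F$ is APN if and only if, for every $u\ne0$, the system
\begin{equation}\label{der}
[u,Tv]+[v,Tu]=0=[u,Sv]+[v,Su]
\end{equation}
has only the solutions $v=0,u$. Equivalently, its adjoint
\begin{equation}\label{adj}
a\,Tu+b\,Su=T^\dagger(au)+S^\dagger(bu)
\end{equation}
has exactly two solutions $(a,b)\in\LL^2$. From now on $F$ is APN and $l$ is large.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\sigma$ and $\tau$ generate $\Gal(\LL/\FF_2)$, and $f,g$ have no common zero. If one form has a zero, the automorphism of the other is a generator.
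\item If $\sigma\neq1$ and $T$ is singular, then $f=xy^\sigma$ in a suitable basis.
\item Let $T,S$ be invertible. No linear involution commutes with both. If $TS=ST$ and $\Theta\in\{T,R\}$ has the same order as its field automorphism, then this automorphism is a generator.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), put $v=cu$ in \eqref{der}. In (2) we have $f=\ell_1\ell_2^\sigma$ with linear forms $\ell_i$. If these have a common zero $u$, the first equation of \eqref{der} is void, leaving at least $2^l$ solutions.

In (3), an involution has exactly one invariant line, which would be a common zero. By Hilbert's Theorem 90, $\Fix(\Theta)$ is a plane over the fixed field $\LL_0$. On this plane $g$ takes values in $\LL_0$, and $f$ equals $0$ or $g$. So \eqref{der} has at least $|\LL_0|$ solutions.
\end{proof}

\begin{lemma}\label{special}
The function $F$ is in the list of Theorem \ref{main} if $\sigma=1$, if $\tau=\sigma^{\pm1}$, or if $T,S$ are invertible and $S=T^2$, $S=T^3$ or $R^2=1$. If $\sigma$ has order $2$, we may assume that $T$ is singular.
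\end{lemma}
\begin{proof}
If $\sigma=1$, then $f$ is a nonzero multiple of $xy$ plus an additive map, and Lemma \ref{basic}(1) gives (2). The case $\tau=\sigma^{\pm1}$ is \cite[Theorem 1.1]{G2}.

If $S=T^2$ or $T^3$, then $\sigma$ is a generator and $f$ has no zero. If $l$ is even, $T$ is antidiagonal in some basis \cite[Lemma 3.5]{G2}. For $S=T^3$ this gives $F(x,y)=F(x,0)+F(0,y)$, which is not APN. We obtain (5) or (6).

Let $R^2=1$ and $\theta=\sigma^{-1}\tau\ne1$, with fixed field $\LL_0$. On the $\LL_0$-plane $\Fix(R)$ we have $f=g$. So the restriction of $f$ is a $(q,q)$-biprojective APN function over $\LL_0$, hence a Gold map by \cite{G2}. After interchanging $f$ and $g$ if necessary, $\sigma$ is a generator and the restriction is $\mu_1X^{\sigma+1}+\mu_2X^{\theta(\sigma+1)}$. Here $X$ is an $\LL_0$-linear coordinate and $\mu_1^{\theta+1}\ne\mu_2^{\theta+1}$.

Extend $X,X^\theta$ to $\LL$-linear coordinates $x,y$. The forms are determined by their restrictions, so up to scaling
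\[
F=(x^{\sigma+1}+dy^{\sigma+1},\ xy^\tau+dx^\tau y).
\]
Taking $v=(x,0)$ shows that $g$ has no zero with $xy\ne0$. Thus $d$ is not a $(\tau-1)$-th power. This forces $l\equiv2\pmod4$ and $d$ to be a non-cube, which is (7).

Finally, let $\sigma$ have order $2$ and let $T$ be invertible. The characteristic polynomial of $T^2$ is fixed by $\sigma$, so it has a root $\mu\in\LL$. If $\mu^{\sigma+1}=1$ and $u$ is an eigenvector, every $(a,0)$ with $a^\sigma=\mu a$ solves \eqref{adj}, which is impossible. Otherwise we replace $f$ by $f+\mu f^\sigma$, whose map $T+\mu T^{-1}$ is singular.
\end{proof}

\section{Roots of Frobenius and stable orbits}\label{s3}

\begin{lemma}\label{model}
There are integers $N\geq1,j,j'$ with $\gcd(N,j,j')=1$ such that $e=Nk-jl$, $e'=Nk'-j'l$ and $m=\gcd(N,l)$ satisfy $m\max(N,|e|,|e'|)\le l^{7/8}$.
\end{lemma}
\begin{proof}
The triples $(N,e,e')$ form a lattice of determinant $l^2$ containing $l\ZZ^3$. Take a reduced basis $v_1,v_2,v_3$, so that $|v_1|\le|v_2|\le|v_3|$ and the product of these lengths is $O(l^2)$. Let $m_i$ be the gcd of $l$ and the first coordinates of $v_1,\dots,v_i$. Then $m_1\le|v_1|$ and $m_3=1$. The $v_3$-coordinates of the standard generators of $l\ZZ^3$ are $O(l/|v_3|)$, not all zero, and divisible by $m_2$. Hence $m_2=O(l/|v_3|)$.

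Given $N_1,N_2$, Legendre's sieve yields $x\le l^{o(1)}$ with $\gcd(N_1+xN_2,l)=\gcd(N_1,N_2,l)$. So some combination of $v_1,\dots,v_i$ with coefficients of size $l^{o(1)}$ has $m=m_i$. The product of $m$ and its length is at most $l^{o(1)}$ times $|v_1|^2$, $l|v_2|/|v_3|$ or $|v_3|$, for $i=1,2,3$ respectively. The product of these three numbers, raised to the powers $1,2,4$, is $O(l^6)$. So one of them is $O(l^{6/7})$. Finally, divide by $\gcd(N,j,j')$ and adjust the sign.
\end{proof}

\subsection{Sites}
Let $\cA$ be the additive group generated by $\varphi,\lambda$ with the relation $N\lambda=l\varphi$. We call its elements \emph{sites}, and write $s\equiv s'$ if $s-s'\in\ZZ\varphi$. There are $N$ classes. Define a homomorphism $\deg$ by $\deg\varphi=1$ and $\deg\lambda=l/N$. Sites of degree $0$ have order dividing $m$.

We lift the automorphisms to $\sigma=k\varphi-j\lambda$ and $\tau=k'\varphi-j'\lambda$, which together with $\varphi$ generate $\cA$. Replacing $T,S$ by $T^\dagger,S^\dagger$ where necessary, we assume that
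\[
\alpha=\deg\sigma=|e|/N,\qquad \beta=\deg\tau=|e'|/N .
\]

For a perfect field $\Omega\supseteq\LL$, let $\cS(\Omega)$ be the ring of families $(x_s)_{s\in\cA}$ in $\Omega$ with $x_{s+\varphi}=x_s^2$. The group $\cA$ acts by shifts, and we keep the exponent notation: $(x^\sigma)_s=x_{s+\sigma}$. The fixed ring of $\lambda$ is $\LL$, on which $\sigma,\tau$ act as before. Hence $T$ and $S$ act on $\cS(\Omega)^2$. For a site $s$, we write $\Fix(s)$ for its fixed ring in $\cS(\FF)$, where $\FF=\overline{\FF}_2$.

Let $z$ be a family whose $N$ members of degree in $[0,1)$ are algebraically independent over $\FF$. Put $K_r=\FF(z_s:\deg s\ge r)$ and $K=\bigcup_r K_r$. Let $\Omega$ be an algebraic closure of $K$, and let $G=\Gal(\Omega/K)$.

Let $\Fr$ be the set of maps $\lambda^{-1}\circ\gamma$ on $\cS(\Omega)$, where $\gamma$ is an $\FF$-automorphism of $\Omega$ with $\gamma(z_s)=z_{s+\lambda}$. It is a coset of $G$ that normalizes $G$, fixes $z$ and $\LL$, and commutes with shifts. A $G$-orbit is called \emph{stable} if $\Fr$ preserves it.

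\subsection{Counting solutions}
Consider a bounded number of equations over $\LL$ in $z$ and boundedly many unknowns, together with a condition that $\Delta(z)$ be invertible. Assume that the equations and $\Delta$ are polynomials of degree $O(N)$ in shifts by sites of degree $O(\alpha+\beta)$. Assume also that $\Delta$ is generically invertible, and that there are finitely many solutions for each value of $z$ in $\cS(\FF)$ where it is invertible.

\begin{proposition}\label{count}
Let $\nu$ be the number of stable orbits on the solutions in $\cS(\Omega)$ for generic $z$. Then the number of solutions in $\LL$, with $z$ varying, is $(\nu+o(1))2^l$, uniformly as $l\to\infty$.
\end{proposition}
\begin{proof}
Add an unknown for $\Delta^{-1}$, and use as coordinates the values at the sites of degree in $[0,1)$. The solutions form an affine variety $X$ over $\LL$ of dimension at most $N$. It is given by $O(N)$ equations of degree $N2^{O(1+\alpha+\beta)}$ in $O(N)$ variables.

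For $r$ equations of degree $d$ in $n$ variables, Katz \cite{Katz} bounds the sum of the compactly supported Betti numbers by $6\cdot2^r(rd+3)^{n+1}$. For $X$ this is $2^{o(l/m)}$, by Lemma \ref{model}.

The shift $\lambda$ is a finite endomorphism of $X$. Its fixed points are the solutions in $\LL$, and $\lambda^N$ is the Frobenius of $\LL$. It permutes the coordinates and raises them to powers $2^i$ with $i\ge1$. Thus, viewing $X$ over $\FF_2$, it is the Frobenius composed with an endomorphism that extends to the closure in a product of projective lines and preserves the boundary. For such maps the Lefschetz formula holds on $H^*_c$; this is \cite[Theorem 2.3.2]{Var} with ramification bound $1$. Consequently, for all $i\ge1$, the number of fixed points of $\lambda^i$ is $\sum_\xi n_\xi\xi^i$, where $n_\xi$ is the signed multiplicity of the eigenvalue $\xi$.

These sums are integers, so $n_\xi$ is Galois invariant. By Deligne \cite{Del}, $\xi^N$ is a $2^l$-Weil number of some weight $w\le2N$. It therefore lies in the maximal CM field $\mathbb M$, which contains all roots of unity. There are two cases.
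\begin{itemize}
\item If $\xi\notin\mathbb M$, its conjugates over $\mathbb M$ are its multiples by a nontrivial group of roots of unity. They sum to zero.
\item If $\xi\in\mathbb M$, all conjugates of $\xi\bar\xi$ equal $2^{lw/N}$. So this number is rational, and $N/m$ divides $w$. Hence $w=2N$ or $|\xi|\le2^{l-l/(2m)}$.
\end{itemize}
Thus the weights below $2N$ contribute $o(2^l)$. Weight $2N$ occurs only in $H^{2N}_c$, where the trace is $2^l$ times the number of $N$-dimensional components fixed by $\lambda$. These components correspond to the stable orbits.
\end{proof}

\section{Further lemmas}\label{s4}

In this section $S$ is invertible, $0\le\alpha\le\beta$, $\beta>0$ and $\sigma\neq0,\tau$. If $\alpha>0$, then $T$ is invertible too. Put $u=(z,1)$, and let $V$ and $V^*$ be the solution sets of \eqref{der} and \eqref{adj} over $\cS(\Omega)$. We call the elements of $V^*$ \emph{stresses}.

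Write $p,q,p',q'$ for $Tu,Su,T^\dagger u,S^\dagger u$; the exponents $q,q'$ will not appear again. At a site $s$ these vectors are affine functions of $z_{s+\sigma},z_{s+\tau},z_{s-\sigma},z_{s-\tau}$ respectively. Attach $a_s$ to the edge $(s,s+\sigma)$ and $b_s$ to the edge $(s,s+\tau)$. Then \eqref{adj} reads
\begin{equation}\label{E}
w_s:=a_sp_s+b_sq_s=a_{s-\sigma}p'_s+b_{s-\tau}q'_s .
\end{equation}

A \emph{block} is a single site if $\alpha>0$, and a coset of $\ZZ\sigma$ if $\alpha=0$. The equations of a block form a square system for its incoming values $a_{s-\sigma},b_{s-\tau}$, with determinant $\Delta^-$. They also form a square system for its outgoing values $a_s,b_s$, with determinant $\Delta^+$. If $\alpha>0$, then $\Delta^-_s=[p'_s,q'_s]$ and $\Delta^+_s=[p_s,q_s]$. Both determinants are nonzero in all the cases below.

Exactly $N(\alpha+\beta)$ edges $(s,s')$ satisfy $\deg s<r\le\deg s'$; we say that they \emph{cross} $r$. The vector $x$ of their values determines the stress. It is subject only to an equation $x^{(2)}=Ax$ with $A$ invertible, where $x^{(2)}$ is the entrywise square. By Lang's theorem, $V^*$ has dimension $N(\alpha+\beta)$ over $\FF_2$, and these vectors span $\Omega^{N(\alpha+\beta)}$. The same reasoning applies to $V$, and it shows that $v_s$ is separable over $K_{\deg s}$ for $v\in V$.

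By Proposition \ref{count} and the APN property,
\begin{equation}\label{two}
\text{each of $V$ and $V^*$ has exactly two stable orbits.}
\end{equation}

Write $f_s=f(u)_s$ and $g_s=g(u)_s$. Bracketing \eqref{E} with $u_s$ gives
\begin{equation}\label{cons}
a_sf_s+b_sg_s=a_{s-\sigma}f_{s-\sigma}+b_{s-\tau}g_{s-\tau}.
\end{equation}
So the sum $\kappa$ of the terms $a_sf_s$ and $b_sg_s$ over the edges crossing $r$ is independent of $r$. Replacing $r$ by $r+1$ gives $\kappa^2=\kappa$. Thus $\kappa:V^*\to\FF_2$ is a functional fixed by $G$ and $\Fr$. It is nonzero by the spanning property.

\begin{lemma}\label{finish}
No nonzero subspace $U\subseteq\Ker\kappa$ has either of the following properties.
\begin{enumerate}
\item The set $U\setminus\{0\}$ lies in one orbit, and so does each coset other than $U$.
\item $2\dim U>\dim V^*$, and some element of $G$, acting with odd order, is transitive on $U\setminus\{0\}$ and trivial on $V^*/U$.
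\end{enumerate}
\end{lemma}
\begin{proof}
Property (1) passes to sums of subspaces. So we may assume that $U$ is invariant under $G$ and $\Fr$, and then $U\setminus\{0\}$ is a stable orbit. An element of $\Fr$ fixes the nonzero functional $\kappa$ on $V^*/U$, hence it fixes a nonzero coset. This gives a third stable orbit, contrary to \eqref{two}.

In case (2), the same element is transitive on the nonzero vectors of a subspace of dimension $\dim U\ge2$ in the dual of $V^*$. This subspace meets its images under $\Fr$ nontrivially. So the dual has a stable orbit besides $\{0\}$ and $\{\kappa\}$. But the number of stable orbits is the average number of fixed points of $\Fr$, which is the same for a space and its dual.
\end{proof}

Let $Z$ be a prime divisor of the space $(\PP^1)^N$ with coordinates $z_s$. After a change of basis of $\LL^2$, it is not at infinity. Let $\ord$ be a valuation of $\Omega$ above $Z$, and let $U$ be the space of stresses all of whose values have positive order. Clearly $U\subseteq\Ker\kappa$.

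\begin{lemma}\label{local}
Suppose that $\Delta^-$ vanishes on $Z$ for the block $H$ and its $\varphi$-translates only, and that $\partial\Delta^-/\partial z_\xi\ne0$ on $Z$ for some $\xi\in H-\tau$. If $\alpha=0$, suppose also that $[p_s,q'_s][p'_s,q'_s]\ne0$ on $Z$ for all $s\in H$.
\begin{enumerate}
\item If $U\ne0$, an element of the inertia group, acting with odd order, is transitive on $U\setminus\{0\}$.
\item If $U=0$, there is a \emph{wave}. By this we mean a solution of \eqref{E} over the residue field, not subject to $x_{s+\varphi}=x_s^2$, with the following properties: $b_\xi=1$; $b_s=0$ for all other $s\equiv\xi$; and all edges entering blocks of larger degree than $H$ have value zero.
\item Let $\pi\in V^*$ and $\eta\in H-\tau$. Suppose that $\ord b_\eta\le0$, and that no edge at $\eta$ has smaller order than $b_\eta$. Then $\pi+U$ lies in one orbit.
\end{enumerate}
\end{lemma}
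\begin{proof}
Let $\cO$ be the completed strict henselization of the local ring of $Z$ in $K_{\deg\xi}$. Then $\Delta^-$ is a uniformizer of $\cO$. Modulo $\Delta^-$, the matrix of $H$ has corank one. Its left kernel, paired by the bracket, is spanned by a vector $(c_sq'_s)_{s\in H}$ with all $c_s\ne0$.

Add a term $\mu\,\partial q'_{\xi+\tau}/\partial z_\xi$ to the equation at $\xi+\tau$, and its Frobenius powers to the $\varphi$-translates of this equation. Regard $y=b_\xi$ as a parameter and $\mu$ as an incoming unknown. The determinant of $H$ becomes the unit $\Delta'=\partial\Delta^-/\partial z_\xi$.

Now solve the blocks in order of decreasing degree through one period. This expresses each unknown as an integral combination of $y$ and of $2^i$-th powers, $i\ge1$, of $y$ and the unknowns. So there is a unique solution in power series without constant term, and
\[
\mu=(\Delta^-/\Delta')\,y+\sum_{i\ge1}d_iy^{2^i},\qquad d_i\in\cO .
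\]
The elements of $U$ correspond to the zeros $y$ of positive order.

If some $d_i$ is a unit, Weierstrass preparation shows that the nonzero ones are the roots of an Eisenstein polynomial. So inertia is transitive on $U\setminus\{0\}$. Wild inertia, being a normal $2$-subgroup, then acts trivially on $U$. This gives (1). If no $d_i$ is a unit, then $U=0$ and $\mu$ vanishes modulo $\Delta^-$. The coefficients of $y$ in the reduced solution form a wave, which gives (2).

For (3), replace $z_\eta$ by $z_\eta+\mu/b_\eta(\pi)$, and look for a stress $\pi+\pi_1$ with $b_\xi(\pi_1)=y$. The linear term in $\mu$ at $\eta+\tau$ is $\mu\,\partial q'_{\eta+\tau}/\partial z_\eta$. Since $c_{\eta+\tau}\ne0$, the matrix of $H$ is again invertible. At the other three neighbours of $\eta$, the new terms have integral coefficients by hypothesis. These neighbours lie in other blocks, of degree at most that of $H$, so the system stays triangular.

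We obtain a unique solution in power series in $y$ with integral coefficients and no constant term. By uniqueness, it specializes to $(z,\pi)$ at $y=0$, and to $(z,\pi+\varepsilon)$ at $y=b_\xi(\varepsilon)$ for $\varepsilon\in U$. These two generic solutions therefore lie on one irreducible component, that is, in one orbit.
\end{proof}

\section{The classification}\label{s5}

We assume throughout that none of the cases settled in Lemma \ref{special} occurs.

\subsection{The case $T$ singular and $\alpha>0$}\label{sing}
Let $f=xy^\sigma$ and $g=(A,B,C,D)_\tau$. Lemma \ref{basic} shows that $AD\ne0$ and that $\tau$ is a generator, so $\beta>0$. For $u=(x,1)$, the first equation of \eqref{der} gives $v=(t^\sigma x,t)$. With $h=t+t^\tau$, the second becomes
\begin{equation}\label{P}
Ah^\sigma x^{\tau+1}+B(t+t^{\sigma\tau})x^\tau+C(t^\sigma+t^\tau)x+Dh=0 .
\end{equation}
It has no solution in $\LL$ with $t\notin\FF_2$.

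Suppose first that $B=C=0$, where we allow $\alpha=0$ as well. Then $(D/A)h^{1-\sigma}$ is never a $(\tau+1)$-th power for nonzero $h$ of trace zero. So $l$ is even. By the bound for Gauss sums, such $h$ meet all three cubic classes. Hence $k$ is even and $D/A$ is not a cube, which is family (3).

\begin{proposition}\label{psing}
If $\alpha>0$ and $(B,C)\neq(0,0)$, then $F$ belongs to family \textup{(4)}.
\end{proposition}
\begin{proof}
We apply Proposition \ref{count} with $t$ as the generic parameter. The determinant of \eqref{P} is nonzero, because the cross-ratio of $t,t^\sigma,t^\tau,t^{\sigma\tau}$ is not constant. Thus there is no stable orbit of roots.

Give $K$ the Gauss valuation with $\ord t_s=2^{\deg s}$. Some element of $\Fr$ preserves the valuation ring of an extension to $\Omega$. It fixes any root that is singled out by an integrality condition. If $B\ne0$, divide \eqref{P} by $tx^{\tau+1}$. Hensel's lemma gives a unique root such that $1/x$ has positive order at all sites. Therefore $B=0$.

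If $\sigma=n\tau$ with $n\ge3$, there is in the same way a unique root with $xt^{\tau-1}$ integral. If $\sigma=2\tau$, then \eqref{P} says that $g(xh^{\tau-1},1)=0$, and we get family (4).

It remains to exclude $\sigma\notin\ZZ\tau$. By Lang's theorem, the projective roots form a product of projective lines over finite fields, with one factor for each orbit of $\tau$ on the classes of sites. The group $G$ acts on each factor by M\"obius maps, and $\Fr$ permutes the factors transitively.

Suppose that the image of $G$ has even order. Then a Sylow $2$-subgroup acts nontrivially on each factor, so it fixes exactly one root. The orbit of this root is stable. Its coordinates are finite, since otherwise they would be infinite at all sites. This is impossible, so the image has odd order.

In terms of $Y=Ah^\sigma x^\tau/(C(t^\sigma+t^\tau))$, equation \eqref{P} becomes
\[
Y_s(Y_{s+\tau}+1)=J_s,\qquad J=\text{const}\cdot\frac{h^\sigma h^\tau}{(t^\sigma+t^\tau)^{\tau+1}} .
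\]
Here $J$ is a constant multiple of a cross-ratio. With $r=\min(\alpha,\beta)$, the element $Y_s$ is separable of odd degree over $K_{\deg s+r}$.

Choose $t^0\in\PP^1(\Fix\tau)$ with $t^0_s\ne t^0_{s+\sigma}$ for all $s$. If $\sigma\notin\ZZ\tau+\ZZ\varphi$, we obtain it by colouring a cycle with the three points of $\PP^1(\FF_2)$. Otherwise $\Fix\tau$ is a field on which $\sigma$ acts nontrivially.

Take a monomial valuation at $t^0$ in which the local parameters have orders $\epsilon_s$ close to $2^{\deg s}$, with $\epsilon_{s+\varphi}=2\epsilon_s$ and no other rational relations. Then $\ord J_s=\epsilon_{s+\sigma}+\epsilon_{s+\tau}>0$. No odd multiple of this number lies in the value group of $K_{\deg s+\beta+r}$. So $\ord(Y_{s+\tau}+1)\ne\ord J_s$, and no $Y_s$ is a unit. Hence every $Y_s=J_s/(Y_{s+\tau}+1)$ has positive order. By Hensel's lemma only one root has this property, but there are at least three roots.
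\end{proof}

\subsection{The case $\alpha=0$}

\begin{proposition}\label{pfin}
If $\alpha=0<\beta$, then $F$ belongs to family \textup{(3)}.
\end{proposition}
\begin{proof}
Let $\nu\geq2$ be the order of $\sigma$. Since $\nu\le m$, the form $g$ has no zeros, and $S$ is invertible. By Lemmas \ref{basic} and \ref{special}, either $f=xy^\sigma$, or $T$ is invertible and $\nu\ge3$. For a block $H$ we have
\[
\Delta^-=\prod_{s\in H}[p_s,q'_s]+\prod_{s\in H}[p'_s,q'_s],\qquad
\Delta^+=\prod_{s\in H}[p_s,q_s]+\prod_{s\in H}[p'_s,q_s].
\]
The two products in each formula are coprime. For invertible $T$ this holds because $2\sigma\ne0$, so that their factors join different pairs of sites. For $f=xy^\sigma$ it holds because $S$ has no invariant line.

Let $Z$ be a component of $\Delta^-=0$. No bracket in $\Delta^-$ vanishes on $Z$, and $\omega_s=\partial\Delta^-/\partial z_{s-\tau}$ is a unit times $[p_s,p'_s]$ there. Some $\omega_s$ is nonzero on $Z$. Indeed, for invertible $T$ the brackets $[p_s,p'_s]$ at consecutive sites involve different pairs of variables. For $f=xy^\sigma$ they divide the product of the brackets in $\Delta^-$.

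If $H-\tau$ is not a $\varphi$-translate of $H$, the same argument with the two blocks interchanged shows that $Z$ involves the variables of both. Its equation is then multilinear in them, so $Z$ determines the pair $(H-\tau,H)$ up to $\varphi$-translation. Otherwise all blocks are $\varphi$-translates of $H$. In both cases Lemma \ref{local} applies.

Let $\pi\notin U$, and choose $\eta\in H-\tau$ with $\ord b_\eta$ minimal. Follow the blocks $H-\tau,H-2\tau,\dots$. Their values are integral combinations of the $b_s$ with $s\in H-\tau$ and of roots of these. So $\ord b_\eta\le0$, and Lemma \ref{local}(3) applies to $\pi$. Lemma \ref{finish}(1) now forces $U=0$. Thus there is a wave.

Let $H'$ be the first $\varphi$-translate of $H$ among $H-\tau,H-2\tau,\dots$. Differentiate the equations of the wave at $H'$ along $Z$, with respect to the variables of $H'-\tau$ only. The outgoing values $b_s$, $s\in H'$, do not depend on these variables. Pairing with the left kernel shows that $(c_sb_{s-\tau})_{s\in H'}$ is proportional to $(\omega_s)_{s\in H'}$. At the translate of $\xi+\tau$ the first vector vanishes and the second does not. So all $b_{s-\tau}$ with $s\in H'$ vanish, and the wave ends.

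The lowest block in its support has $\Delta^+=0$ on $Z$, so it must be $H-\tau$. Hence the wave is supported on the edges within $H\cup(H-\tau)$. This holds for every $Z$. Since $\Delta^-$ for $H$ is reduced and has the same multidegree as $\Delta^+$ for $H-\tau$, these two determinants are proportional.

Consider now the equations \eqref{der}, one for each edge within $H\cup(H-\tau)$. They express $v|_H$ through $v|_{H-\tau}$ with determinant $\Delta^-$, and conversely with determinant $\Delta^+$. Combine them, using lifts of the values of the wave as coefficients. The result is divisible by $\Delta^-$ in the local ring of $Z$. Replacing the equation of the edge $(\xi,\xi+\tau)$ by the quotient makes both determinants units.

So all transitions between blocks are integral in both directions, at every prime divisor. It follows that every $v\in V$ is integral and that reduction is injective on $V$. Thus $V$ is unramified on the simply connected variety $(\PP^1)^N$, and $v_s$ is a global section of the line bundle to which $u_s$ belongs. In other words, $v=\gamma u$ with $\gamma$ a matrix over $\cS(\FF)$. By Lang's theorem, the restrictions $v|_H$ span a space of dimension at least $\nu$.

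If $f=xy^\sigma$, then $v=(t^\sigma z,t)$ with $t$ constant, and \eqref{P} is an identity in $x=z$. If $(B,C)\ne(0,0)$, this gives $t=t^\sigma$, and the span has dimension one. So $B=C=0$, and \S\ref{sing} gives family (3).

If $T$ is invertible, \eqref{der} gives $T\gamma=\gamma^*T$ and $S\gamma=\gamma^*S$, where $\gamma^*$ is the adjugate. So $\gamma$ commutes with the linear maps $T^{2\nu}$ and $TST^{-1}S^{-1}$. Its values on $H$ are linear functions of its value at one site, so these last values span a space of dimension at least $\nu\geq3$. A non-scalar matrix has a centralizer of dimension two. Hence $T^{2\nu}=1$ and $TS=ST$, contrary to Lemma \ref{basic}(3).
\end{proof}

\subsection{The case $T,S$ invertible and $0<\alpha\le\beta$}\label{gen}
Put $\delta=\tau-\sigma\neq0$ and $\xi=-\tau$. Let $Z$ be a component of $\Delta_0^-=[R'u,u]_\xi=0$. On $Z$, the variable $z_\xi$ is a M\"obius function of $z_{\xi+\delta}$ if $\delta\not\equiv0$, and is constant if $\delta\equiv0$. The other $N-1$ classes of variables are independent.

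So vectors attached to two different sites can be parallel on $Z$ only if the sites are a $\varphi$-translate of $\{\xi,\xi+\delta\}$, or if $\delta\equiv0$ and both are congruent to $\xi$. Since $R^2\ne1$ and $S\ne T^3$, we deduce the following.
\begin{itemize}
\item $\Delta^-_s$ vanishes on $Z$ only for $s\equiv0$. So Lemma \ref{local} applies.
\item The \emph{sources}, that is, the sites with $\Delta^+_s=0$ on $Z$, form at most one class. It is the class of $\xi-\sigma$, or possibly of $\xi-\tau$ if $2\delta=0$. For $\delta\not\equiv0$, the first alternative implies $R=R'$, that is, $TS=ST$.
\item Unless $\delta\equiv2\sigma\equiv0$, we have
\begin{equation}\label{star}
[p_s,p'_s]\ne0\ \text{ on $Z$ for all $s$.}
\end{equation}
\end{itemize}

\begin{lemma}\label{polar}
If there are no sources, all stresses are integral. If \eqref{star} holds, every non-integral stress satisfies the hypothesis of Lemma \ref{local}(3) with $\eta=\xi$.
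\end{lemma}
\begin{proof}
Let $M(r)\ge0$ be the largest pole order on the edges crossing $r$. Then $M(r+1)=2M(r)$, and $M$ can increase only at a source. So for a non-integral stress there is a source $d\in\{\xi-\sigma,\xi-\tau\}$ at which $a_d$ and $b_d$ have a common pole order $M'>M(\deg d)$. We take $d=\xi-\sigma$ if both sites are sources.

The other edge entering $\xi$ has pole order at most $M(\deg d)$. Hence $w_\xi$ has pole order $M'$, and its leading term is parallel to $p'_\xi$, or to $q'_\xi$ if $d=\xi-\tau$. This direction is not parallel to $p_\xi$ on $Z$. Now $b_\xi[q_\xi,p_\xi]=[w_\xi,p_\xi]$ shows that $b_\xi$ has pole order at least $M'$. Finally, $a_\xi p_\xi=w_\xi+b_\xi q_\xi$ bounds the pole order of $a_\xi$.
\end{proof}

\begin{lemma}\label{zero}
Assume \eqref{star}, and assume that $\tau\ne2\sigma$ or $N=1$. Then there is no wave, and every integral stress with $\ord b_\xi>0$ lies in $U$.
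\end{lemma}
\begin{proof}
Consider a wave, or the reduction of such a stress. In both cases $b_s=0$ for all $s\equiv\xi$ with $s\ne\xi$. It suffices to show that the values at all sites of degree at most $-\beta$ vanish; for a wave it suffices to show $b_\xi=0$.

Let $\Bbbk_r$ be the separable closure of the field generated on $Z$ by the $z_s$ with $\deg s\ge r$. If $s\not\equiv\xi$ or $\deg\delta=0$, then $z_s\notin\Bbbk_r$ for $r>\deg s$. Let $\partial_s$ be the derivation of $\Bbbk_{\deg s}$ with respect to $z_s$ that kills all other variables in this field. It exists if $s\not\equiv\xi$, provided that also $s\not\equiv\xi+\delta$ when $\deg\delta=0$.

Solve \eqref{E} for the incoming values, or for $a_{s-\sigma}$ alone when $s\equiv0$. This expresses $w_s$ through $w_{s+\sigma}$, $w_{s+\tau}$ and the variables at $s-\delta,s,s+\delta,s+\sigma,s+\tau$. For a wave this recursion terminates, and for a reduced stress it is an \'etale system. Hence $w_s\in\Bbbk_{\deg s-\deg\delta}^2$. A nonzero vector over this field is not parallel to $q'_s$ when $s\not\equiv0$. Together with the hypothesis on $b$, this gives
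\begin{equation}\label{A}
a_{s-\sigma}=0\ \Longrightarrow\ w_s=0 .
\end{equation}

\emph{Case 1: $\deg\delta=0$.} For the same reason, $b_{s-\tau}=0$ implies $w_s=0$. We claim that $w_s=0$ and $\deg s<-\beta$ imply $a_s=b_s=0$. This is clear unless $s$ is a source, in which case $a_s=0$ if and only if $b_s=0$.

If $s\equiv\xi$ or $s\equiv\xi+\delta$, an outgoing edge enters a site congruent to $0$, so its value is zero. Otherwise, as functions of $z_s$, the values $a_s$ and $b_s$ are constants divided by $[u,R'^{-1}u]_s$ and $[u,R'u]_s$ respectively. If they are nonzero, applying $\partial_s$ to $a_sp_s=b_sq_s$ shows that $R'^{-1}u$ and $R'u$ are parallel at $s$. As $R^2\ne1$, this requires $3\delta=0$ and $R'^3=1$. But then $TS=ST$, contrary to Lemma \ref{basic}(3). This proves the claim.

Starting from the sites $-n\varphi$, we get $w_s=0$ whenever $\deg s\le-\beta$. This settles the case of a reduced stress. For a wave, $b_\xi$ and $a_{-\sigma}$ are both nonzero, so $\xi$ and $-\sigma$ would both be sources. This is impossible.

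\emph{Case 2: $\deg\delta>0$.} Differentiating the equation at $s+\sigma$ gives
\begin{equation}\label{D}
\partial_{s-\delta}w_s=b_{s-\delta}\,p_s/\Delta^-_{s+\sigma}\qquad(s+\sigma\not\equiv0).
\end{equation}
For $N>1$ we claim that
\begin{equation}\label{B}
b_{s-\tau}=0\ \text{ and }\ s-\sigma\not\equiv\xi\ \Longrightarrow\ w_s=0 .
\end{equation}
Since $[w_s,p'_s]=0$, it suffices to show that $w_s$ is defined over some $\Bbbk_r$ with $r>\deg s-\alpha$. This is known if $\deg\delta<\alpha$.

Otherwise put $s_i=s+i\sigma$, and suppose that $[w_{s_i},p'_{s_i}]=0$. If $s_{i+1}\not\equiv0$, apply $\partial_{s_i-\delta}$, which kills $p'_{s_i}$ because $\delta\ne\sigma$. By \eqref{D} and \eqref{star} we get $b_{s_{i+1}-\tau}=0$. If $s_{i+1}\equiv0$, this value is $0$ or $1$ by hypothesis, and $q'_{s_{i+1}}$ is parallel to $p'_{s_{i+1}}$. In both cases $[w_{s_{i+1}},p'_{s_{i+1}}]=0$, and $a_{s_i}$ is a rational function of $w_{s_{i+1}}$ and $z_{s_i}$. So $w_{s_i}$ is defined over $\Bbbk_{\deg s_i}(w_{s_{i+1}})$. Descending from large $i$ gives $w_s\in\Bbbk_{\deg s}^2$, which proves \eqref{B}.

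Suppose that $\sigma\not\equiv0$. If $w_s=0$ and $\deg s\le-\beta$, then $a_s=b_s=0$. Indeed, if $s$ is a source, then $b_{s-\delta}=0$ by \eqref{D} or by hypothesis. Then $w_{s+\sigma}=0$ by \eqref{B}, so $a_s=0$ and hence $b_s=0$.

By \eqref{A} and \eqref{B}, the vanishing of $w$ therefore propagates along all $\sigma$-edges, and along all $\tau$-edges except those of one class. It starts at $-n\varphi$ by \eqref{B} if $\delta\not\equiv0$. If $\delta\equiv0$, then $p'_{-n\varphi}$ is constant, and it starts at $-n\varphi+\sigma$ by \eqref{D} and \eqref{B}. The exceptional $\tau$-edges can be avoided by inserting $\sigma$-steps. So every site of degree at most $-\beta$ is reached, including $\xi$.

Suppose that $\sigma\equiv0$. Then all sources are congruent to $\xi$. Follow $\tau$-edges from the sites $-n\varphi$, using \eqref{B}, until the class of $\xi$ is reached. For a reduced stress this shows that all $b_s$ vanish, and \eqref{star} shows that all $a_s$ vanish. For a wave it shows that $b_{s-\tau}=0$ for $s=\xi,\xi\pm\sigma$. Then \eqref{star} at $\xi\pm\sigma$ gives $a_\xi=a_{\xi-\sigma}=0$, and the equation at $\xi$ gives $b_\xi=0$.
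\end{proof}

Under the hypotheses of Lemma \ref{zero}, Lemmas \ref{local} and \ref{polar} show that $U$ is nonzero and has property (1) of Lemma \ref{finish}. This is a contradiction. Two cases remain.

\subsection{The case $\tau=2\sigma$ and $N>1$}\label{sq}
Here \eqref{star} holds, $E=\Fix\sigma$ is a field, and $V^*$ has dimension $3$ over $E$. By \eqref{cons},
\[
\tilde\kappa_s=a_sf_s+b_sg_s+b_{s-\sigma}g_{s-\sigma}
\]
defines a nonzero $E$-linear map $\tilde\kappa:V^*\to E$. Its kernel $W$ contains $U$.

Write $j$ for the site $j\sigma$. When $\tilde\kappa=0$, eliminating $a_j$ from \eqref{E} gives
\begin{equation}\label{row}
f_{j-1}\Delta^+_jb_j+g_{j-1}[p_j,p'_j]b_{j-1}+f_j\Delta^-_jb_{j-2}=0 .
\end{equation}
If $b_{-2}=b_{N-2}=0$, the rows $0,\dots,N-2$ form a tridiagonal system for $b_{-1},\dots,b_{N-3}$. Its determinant is nonzero on $Z$, as we now show.

The variables $z_{-1},\dots,z_{N-3}$ are independent, while $z_{N-2}$ and $z_{N-1}$ are M\"obius functions of $z_{-1}^{|E|}$. Impose $f_{-1}=0,\dots,f_{N-4}=0$ one after another. Each step splits off a diagonal entry $g_{j-1}[p_j,p'_j]$. At that step $z_{j-1}$ and $z_{j+1}$ are not M\"obius functions of each other, so this entry is nonzero. The same holds for the last entry.

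Consequently every integral stress in $W$ with $\ord b_\xi>0$ lies in $U$.

A wave would satisfy \eqref{row} and have $b_j=0$ for $j\le-2-N$. Since $S\ne T^2$, no $f_j$ vanishes on $Z$. So the least $j$ with $b_j\ne0$ is a source. Hence $j=-3$ and $TS=ST$. Rows $-2$ and $-1$ then show that
\[
\Delta^-_{-1}/[p_{-2},p'_{-2}]=[R'u,u]_{-3}/[T^2u,u]_{-3}
\]
lies in the field generated by the $z_j$ with $j\ge-2$. As $z_{-3}$ does not lie in this field, the two brackets are proportional. On $Z$ this means $R'^2=T^2$. Then $T^{-1}R$ is a linear involution commuting with $T$ and $S$, which is impossible. So $U\ne0$.

Lemma \ref{finish}(2) excludes $U=W$, so $U$ is an $E$-line. The integral stresses with $\ord b_\xi>0$ form an $E$-space meeting $W$ in $U$. By Lemmas \ref{local} and \ref{polar}, every other coset of $U$ in $W$ lies in one orbit. The same holds for all but at most one coset of $U$ in the affine plane $\tilde\kappa=1$.

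If $U$ is invariant under $\Fr$, then $U\setminus\{0\}$ is a stable orbit. An element of $\Fr$ acts semilinearly on the line $W/U$, with fixed field $\FF_2$. So it fixes a nonzero coset, which gives another stable orbit.

Otherwise we have these properties for two different directions. Then $W\setminus\{0\}$ is an orbit, and one orbit contains all but at most one point of the plane $\tilde\kappa=1$. Both orbits are stable. In either case \eqref{two} is violated.

\subsection{The case where \eqref{star} fails for every $Z$}\label{flat}
Now $\delta\equiv2\sigma\equiv0$, so $N\le2$. The choices of $Z$ are the fixed points of $R'$ on $\PP^1(\FF)$ at the site $\xi$. The map $T^2$ fixes all of them, so it is a power of $R'$.

Suppose that some $Z$ has no sources. All stresses are then integral. Bracketing \eqref{E} with $p'_s$ shows that $b_s=0$ for $s\equiv0$, in every reduced stress and in every wave.

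If $N=1$, the remaining equation allows at most $2^\alpha$ reductions. So $\dim U\ge\beta>\alpha$, contrary to Lemma \ref{finish}(2). If $N=2$, take a wave, or a reduced stress with $b_\xi=0$. All $b_s$ with $s\ne\xi$ vanish. Since $[p_s,p'_s]\ne0$ for $s\equiv\xi$, the equations at the sites other than $\xi$ and $0$ show that all $a_s$ vanish. Then $b_\xi=0$. So the conclusion of Lemma \ref{zero} holds, contrary to Lemma \ref{finish}(1).

We may therefore assume that every $Z$ has sources. Then $R$ and $R'$ have the same fixed points, so $TS=ST$. The kernel of $\langle T,S\rangle\to\cA$ has order at most two, and it is trivial by Lemma \ref{basic}(3). By Lang's theorem for $R$ and Hilbert's Theorem 90, there is a basis of $\cS(\FF)^2$ in which $T=\sigma$ and $S=\tau$ act coordinatewise. We work in this basis.

Since $S\ne T^2,T^3$, we have $\tau\notin\ZZ\sigma$. So the field $E=\Fix\sigma$ properly contains $E_0=E\cap\Fix\tau$.

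The system \eqref{der} defines a variety of matrices $(u\ v)$ in $(\PP^3)^N$. The orbits on $V$ correspond to its components that dominate the $z$-space. It is invariant under transposition $\iota$, under the row swap $\varrho$, and under the column swap $\iota\varrho\iota$.

Substituting $v=(x,1)$ and $u=(x^{1+\tau}n,xy)$ turns the system into
\[
y+y^\sigma=x^{\tau-\sigma}n+x^{\sigma\tau-1}n^\sigma,\qquad y+y^\tau=n+x^{\tau^2-1}n^\tau .
\]
The three powers of $x$ are monomials of positive degree, because $\delta\equiv2\sigma\equiv0$. For each $c\in E\setminus E_0$, Hensel's lemma gives a unique solution in power series in the $x_s$ with constant terms $y=c$ and $n=c+c^\tau$. We call it the \emph{branch} $c$. Transposition maps it to the branch $1/c$, with parameter $xy$.

On a branch, $z=x^\tau n/y$. So the power series ring in the $x_s$ has degree $2^{N\beta}$ over that in the $z_s$, where $0\le\deg s<1$. Fix a valuation centred at $z=0$, and rescale so that $u=(z,1)$. The branch then gives $2^{N\beta}$ elements of $V$ in one orbit, on which the first coordinate of $v$ has residue $1/c$.

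Since $|V|=|E|2^{N\beta}$, the branches cover at least half of $V$, and they miss $0$. So this residue is defined on all of $V$. It is an additive map $\psi:V\to E$ whose fibres outside $E_0$ are the branches. Put $V_0=\psi^{-1}(E_0)$.

The space $\Lambda$ of vectors $\gamma u$, with $\gamma$ a traceless matrix over $E_0$, lies in $V_0$. It is preserved by $\Fr$, since these $\gamma$ are the traceless matrices commuting with $T$ and $S$. We have $\psi(\gamma u)=\gamma_{12}$. Let $\Lambda$ act on $V$ by translation. Then every coset of $V_0$ other than $V_0$ lies in one orbit of $G\times\Lambda$. Let $\mathcal C$ be the set of all subspaces of size $|V_0|$ that contain $\Lambda$ and have this property. It is invariant under $G$, $\Fr$ and $\varrho$.

Suppose that $\mathcal C=\{V_0\}$. Then the components containing branches are exactly the orbits in $V\setminus V_0$. This set of components is invariant under $\varrho$ and $\iota$, hence under the column swap. But swapping the columns of a branch gives a solution with $\psi=0$, a contradiction.

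So $|\mathcal C|\ge2$. For distinct $V_1,V_2\in\mathcal C$, the sets $V_1\setminus V_2$ and $V_2\setminus V_1$ lie in one orbit $O$ of $G\times\Lambda$. This orbit does not depend on the pair, because a group is not the union of two proper subgroups. Thus $O$ is invariant under $\Fr$ and $\varrho$.

The abelian group $\Lambda$ permutes the $G$-orbits in $O$ transitively. Since $O$ meets a branch, their common stabilizer contains all $\gamma u$ with $\gamma_{12}=0$. Applying $\varrho$, it also contains those with $\gamma_{21}=0$, so it is all of $\Lambda$. Hence $O$ is a stable $G$-orbit different from $\{0\}$ and $\{u\}$, contrary to \eqref{two}.

\subsection{Proof of Theorem \ref{main}}
The listed functions are APN by the references in the Introduction. Conversely, let $F$ be APN and not covered by Lemma \ref{special}. Since $\sigma$ and $\tau$ generate $\Gal(\LL/\FF_2)$, the degrees $\alpha$ and $\beta$ are not both zero. If one of them is zero, Proposition \ref{pfin} gives family (3). If both are positive and one of $T,S$ is singular, \S\ref{sing} gives family (3) or (4). Otherwise we may assume that $0<\alpha\le\beta$ and that $T,S$ are invertible. This is impossible by \S\S\ref{gen}--\ref{flat}. \qed

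\begin{thebibliography}{99}
\bibitem{BDMW} K. Browning, J. Dillon, M. McQuistan and A. Wolfe, \emph{An APN permutation in dimension six}, Contemp. Math. 518 (2010).
\bibitem{Cal} M. Calderini, \emph{Removing the condition $3\nmid m$ from bivariate APN families}, arXiv:2612.15617.
\bibitem{CLV} M. Calderini, K. Li and I. Villa, \emph{Two new families of bivariate APN functions}, arXiv:2204.07462.
\bibitem{Car} C. Carlet, \emph{Relating three nonlinearity parameters of vectorial functions and building APN functions from bent functions}, Des. Codes Cryptogr. 59 (2011).
\bibitem{CL} B. Chase and P. Lison\v{e}k, \emph{Kim-type APN functions are affine equivalent to Gold functions}, arXiv:2009.05937.
\bibitem{Del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
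\bibitem{Gold} R. Gold, \emph{Maximal recursive sequences with 3-valued recursive cross-correlation functions}, IEEE Trans. Inform. Theory 14 (1968).
\bibitem{G1} F. G\"olo\u{g}lu, \emph{Biprojective almost perfect nonlinear functions}, IEEE Trans. Inform. Theory 68 (2022).
\bibitem{G2} F. G\"olo\u{g}lu, \emph{Classification of $(q,q)$-biprojective APN functions}, arXiv:2206.00958.
\bibitem{GK} F. G\"olo\u{g}lu and L. K\"olsch, \emph{Equivalences of biprojective almost perfect nonlinear functions}, arXiv:2111.04197.
\bibitem{HHYZ} M. Hils, E. Hrushovski, J. Ye and T. Zou, \emph{Lang--Weil type estimates in finite difference fields}, arXiv:2406.00880.
\bibitem{JMW} H. Janwa, G. McGuire and R. Wilson, \emph{Double-error-correcting cyclic codes and absolutely irreducible polynomials over GF(2)}, J. Algebra 178 (1995).
\bibitem{Katz} N. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. 7 (2001).
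\bibitem{Kol} L. K\"olsch, \emph{On a recent extension of a family of biprojective APN functions}, arXiv:2402.11329.
\bibitem{SQL} C. Shi, L. Qu and K. Li, \emph{The APN property of two families of functions over $\FF_{2^n}$ from the switching construction}, arXiv:2611.05014.
\bibitem{Tan} H. Taniguchi, \emph{On some quadratic APN functions}, Des. Codes Cryptogr. 87 (2019).
\bibitem{Var} Y. Varshavsky, \emph{Lefschetz--Verdier trace formula and a generalization of a theorem of Fujiwara}, Geom. Funct. Anal. 17 (2007).
\bibitem{Zheng} L. Zheng, H. Kan, Y. Li, J. Peng and D. Tang, \emph{Constructing new APN functions through relative trace functions}, IEEE Trans. Inform. Theory 68 (2022).
\bibitem{ZP} Y. Zhou and A. Pott, \emph{A new family of semifields with 2 parameters}, Adv. Math. 234 (2013).
\end{thebibliography}
\end{document}
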